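\documentclass[10pt,oneside,a4paper]{amsart}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[T1]{fontenc}
\usepackage{hyperref}

\theoremstyle{plain}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\theoremstyle{remark}
\newtheorem{remark}[theorem]{Remark}
\newtheorem{remarks}[theorem]{Remarks}
\numberwithin{equation}{section}

\newcommand{\D}{\mathsf{D}}
\newcommand{\DD}{\boldsymbol{\mathsf{D}}}
\newcommand{\hD}{\widehat{\mathsf{D}}}
\newcommand{\Hqe}{\mathsf{Hqe}}
\newcommand{\qrep}{\mathsf{qrep}}
\newcommand{\Cont}{\mathsf{Cont}}
\newcommand{\op}{\mathsf{op}}
\newcommand{\wg}{\mathsf{wg}}
\newcommand{\RHom}{\mathrm{RHom}}
\newcommand{\RHomc}{\mathrm{RHom}_{\mathsf{c}}}
\newcommand{\Iso}{\mathrm{Iso}}
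\newcommand{\Mult}{\mathrm{Mult}}
\newcommand{\dertp}{\otimes^{\mathrm{L}}}
\newcommand{\lra}{\longrightarrow}
\newcommand{\fa}{\mathfrak{a}}
\newcommand{\fb}{\mathfrak{b}}
\newcommand{\fc}{\mathfrak{c}}
\newcommand{\fd}{\mathfrak{d}}
\newcommand{\cA}{\mathcal{A}}
\newcommand{\cB}{\mathcal{B}}
\newcommand{\cC}{\mathcal{C}}
\newcommand{\cD}{\mathcal{D}}
\newcommand{\cE}{\mathcal{E}}
\newcommand{\cL}{\mathcal{L}}
\newcommand{\cP}{\mathcal{P}}
\newcommand{\cR}{\mathcal{R}}
\newcommand{\cS}{\mathcal{S}}
\newcommand{\cT}{\mathcal{T}}
\newcommand{\cU}{\mathcal{U}}
\newcommand{\cW}{\mathcal{W}}
\newcommand{\cX}{\mathcal{X}}
\newcommand{\cY}{\mathcal{Y}}

\title{On the well generated tensor product via Brown representability}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
We give a short proof of the theorem of Lowen and Ramos Gonz\'alez that well generated dg categories have a tensor product, computed as a localisation of a dg derived category. We record a quasi-functor $F$ with target $\cC$ by the bimodule $\cC(F-,-)$. Brown representability then shows that the two sides of the universal property are one and the same category of modules in three variables. The argument applies to every cocomplete target, and it needs neither derived Morita theory nor the universal property of the dg quotient. The same description shows that the cocontinuous internal hom is well generated, and it computes the tensor product of $\alpha$-cocontinuous derived categories.
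\end{abstract}

\maketitle

\section{Introduction}

The purpose of this paper is to give a short proof that \emph{well generated dg categories} admit a tensor product. These are the pretriangulated dg categories whose homotopy category is well generated in Neeman's sense \cite{Ne}. The tensor product was constructed by Lowen and Ramos Gonz\'alez \cite{LRG}. Apart from a mild strengthening of Theorem \ref{thmmain}, the results in this introduction are theirs. Our contribution is the proof.

We work in the homotopy category $\Hqe$ of dg categories, with its derived tensor product $\dertp$ and To\"en's internal hom $\RHom$ \cite{To1}. Call a dg category \emph{cocomplete} if it is pretriangulated and its homotopy category has small hom groups and small coproducts. A quasi-functor $F$ is \emph{cocontinuous} if $H^0(F)$ preserves small coproducts, and $\RHomc \subseteq \RHom$ is the full dg subcategory of such quasi-functors.

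\begin{theorem}\label{thmhom}
Let $\cA$ and $\cC$ be cocomplete dg categories.
\begin{enumerate}
\item $\RHomc(\cA,\cC)$ is pretriangulated, and its homotopy category has small coproducts, which are computed pointwise.
\item If $\cA$ and $\cC$ are well generated, then so is $\RHomc(\cA,\cC)$.
\end{enumerate}
\end{theorem}

A \emph{well generated tensor product} of $\cA$ and $\cB$ is a well generated dg category $\cA \boxtimes \cB$ with isomorphisms in $\Hqe$
\begin{equation}\label{equniv}
\RHomc(\cA \boxtimes \cB, \cC) \cong \RHomc(\cA, \RHomc(\cB,\cC))
\end{equation}
for all well generated $\cC$, natural with respect to cocontinuous morphisms in $\cC$. By Porta's theorem \cite{Po} (see \cite[Thm 2.8]{CS2} for the dg form), every well generated dg category has a \emph{presentation} as a dg quotient $\DD(\fa)/\cW$. Here $\fa$ is a small dg category and $\cW \subseteq \D(\fa)$ is a localising subcategory generated by a set. The main theorem is \cite[Thm 1.3]{LRG}.

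\begin{theorem}\label{thmmain}
Let $\cA \cong \DD(\fa)/\cW_{\fa}$ and $\cB \cong \DD(\fb)/\cW_{\fb}$ be presentations. Let $\cW_{\fa} \boxtimes \cW_{\fb} \subseteq \D(\fa \dertp \fb)$ be the localising subcategory generated by the modules
\[
W \dertp \fb(-,b) \quad (W \in \cW_{\fa},\ b \in \fb), \qquad \fa(-,a) \dertp W' \quad (a \in \fa,\ W' \in \cW_{\fb}).
\]
It is generated by a set, the well generated tensor product of $\cA$ and $\cB$ exists, and
\[
\cA \boxtimes \cB = \DD(\fa \dertp \fb)/(\cW_{\fa} \boxtimes \cW_{\fb}).
\]
Up to isomorphism in $\Hqe$, this quotient does not depend on the presentations. Moreover, \eqref{equniv} holds naturally for all cocomplete $\cC$.
\end{theorem}

\begin{corollary}\label{cormonoidal}
The subcategory $\Hqe_{\wg} \subseteq \Hqe$ of well generated dg categories and cocontinuous morphisms is closed symmetric monoidal, with tensor product $\boxtimes$, unit $\DD(k)$ and internal hom $\RHomc$.
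\end{corollary}

Our approach is to write the target $\cC$ as the opposite of a category $\cS$ of modules, by means of $C \mapsto \cC(C,-)$. Coproducts in $\cC$ become products of modules, which are computed objectwise. For categories of modules $\cR$ and $\cS$, let $\cR * \cS$ be the category of modules in two variables which lie in $\cR$ in the first variable and in $\cS$ in the second. We show in Theorem \ref{thmkey} that
\[
\RHomc(\DD(\fa)/\cW, \cS^{\op}) \cong (\cW^{\perp} * \cS)^{\op}.
\]
The right hand side has the same form as the target, so the formula can be iterated. The isomorphism \eqref{equniv} then becomes the tautology
\[
(\cW_{\fa}^{\perp} * \cW_{\fb}^{\perp}) * \cS = \cW_{\fa}^{\perp} * (\cW_{\fb}^{\perp} * \cS).
\]
The last result of \cite{LRG} is obtained in the same way. Its notation is recalled in \S\ref{secalpha}.

\begin{theorem}\label{thmalpha}
Let $\alpha$ be a regular cardinal and let $\fa$, $\fb$ be small homotopically $\alpha$-cocomplete dg categories. Their homotopically $\alpha$-cocomplete tensor product $\fa \dertp_{\alpha} \fb$ exists, and
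\[
\DD_{\alpha}(\fa) \boxtimes \DD_{\alpha}(\fb) \cong \DD_{\alpha}(\fa \dertp_{\alpha} \fb).
\]
The tensor product of two $\alpha$-compactly generated dg categories is $\alpha$-compactly generated.
\end{theorem}

\begin{remarks}\leavevmode
\begin{enumerate}
\item In \cite{LRG}, the tensor product is first found for dg derived categories and then pushed down to their quotients. This rests on an extension of derived Morita theory to well generated targets and on the universal property of the dg quotient. It also uses Theorem \ref{thmhom}(2), proved there by a computation with homotopy fibre products. None of these enters our proof of Theorem \ref{thmmain}. Its inputs are To\"en's description of the morphisms of $\Hqe$, Bousfield localisation, Brown representability, and the fact that the dg quotient enhances the Verdier quotient.
\item Describing a tensor product by presheaves which are continuous in each variable is a classical idea \cite[\S 6.5]{Kel}. It is used for Grothendieck categories in \cite{LRS}, and the category $\cW_{\fa}^{\perp} * \cW_{\fb}^{\perp}$ already occurs in \cite{LRG}, where it is identified after existence has been proved. The idea of passing to right adjoints is taken from Lurie's treatment of presentable $\infty$-categories \cite[Prop 4.8.1.17]{Lu}. That adjunctions of quasi-functors are bimodules quasi-representable on both sides is due to Genovese \cite{Ge}.
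\item A tensor product of locally presentable dg categories also appears in To\"en's work \cite{To2,To3}. To deduce Theorem \ref{thmmain} from \cite{Lu}, one needs the theory of presentable $\infty$-categories together with a comparison between dg categories and linear $\infty$-categories that respects internal homs (see \cite{Co,Do} for comparison results). We use neither.
\end{enumerate}
\end{remarks}

\section{Modules and the homotopy category of dg categories}\label{secmod}

In this section we fix notation and express the internal hom of $\Hqe$ in terms of modules. Coproducts play no role yet.

\subsection{Conventions}
Fix a commutative ring $k$ and universes $\mathfrak{U} \in \mathfrak{V}$. Small means $\mathfrak{U}$-small, and generating sets are small. All dg categories and modules are $\mathfrak{V}$-small, and $[-,-]$ denotes morphisms in $\Hqe$. We tacitly replace a dg category by a cofibrant one with the same objects \cite[Prop 2.3]{To1}. This changes neither its derived category nor the values of its modules. So we may assume that hom complexes are cofibrant, write $\otimes$ for $\dertp$, and represent a given morphism of $\Hqe$ by a dg functor.

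Modules are right modules, and $h_X = \cX(-,X)$. We write $\hD(\cX)$ for the derived category of all $\cX$-modules and $\hom_{\cX}$ for the derived hom complex. It has the subcategories $\qrep(\cX)$ of modules isomorphic to some $h_X$, and $\D(\cX)$ of modules with small cohomology groups. For small $\cX$, the latter is the usual derived category, which is compactly generated by the $h_X$ \cite{Ke}.

Subcategories are full and closed under isomorphisms. We also regard a subcategory of $\D(\cX)$ as a dg category, namely that of the cofibrant modules belonging to it. For $\D(\cX)$ itself this dg category is $\DD(\cX)$. It is $\mathfrak{V}$-small up to quasi-equivalence, since its objects have resolutions of bounded cardinality. A subcategory of $\D(\cX)$ is \emph{colocalising} if it is triangulated and closed under small products. Products of modules are computed objectwise and commute with cohomology.

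\subsection{Modules in several variables}

\begin{definition}
For subcategories $\cR \subseteq \hD(\cX)$ and $\cS \subseteq \hD(\cY)$, put
\[
\cR * \cS = \{ M \in \hD(\cX \otimes \cY) \mid M(-,Y) \in \cR \text{ and } M(X,-) \in \cS \text{ for all } X, Y \}.
\]
\end{definition}

If $\cR$ and $\cS$ are colocalising, then so is $\cR * \cS$, because evaluation is exact and preserves products. We have
\begin{equation}\label{eqassoc}
(\cR * \cS) * \cU = \cR * (\cS * \cU),
\end{equation}
since both sides consist of the modules whose slices in the three variables lie in $\cR$, $\cS$ and $\cU$ respectively. We will also use the adjunction
\begin{equation}\label{eqslice}
\hom_{\cX \otimes \cY}(N \otimes h_Y, M) \cong \hom_{\cX}(N, M(-,Y)).
\end{equation}

A module $I$ over $\cX \otimes \cY^{\op}$ gives, for every dg category $\cT$, an adjunction
\begin{equation}\label{eqadj}
- \dertp_{\cY} I \colon \hD(\cY \otimes \cT) \rightleftarrows \hD(\cX \otimes \cT) \colon \hom_{\cX}(I,-).
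\end{equation}
If $I = \cY(f-,-)$ for a dg functor $f \colon \cX \to \cY$, the left adjoint is the restriction $f^*$.

\begin{lemma}\label{lemparam}\leavevmode
\begin{enumerate}
\item Suppose that, for $\cT = k$, the adjunction \eqref{eqadj} restricts to an equivalence $\cR \simeq \cL$. Then for every $\cT$ it restricts to an equivalence $\cR * \hD(\cT) \simeq \cL * \hD(\cT)$.
\item Suppose that all the maps $\cY(Y',Y) \to \hom_{\cX}(I(-,Y'), I(-,Y))$ are quasi-isomorphisms. Then (1) applies to $\cR = \qrep(\cY)$ and the subcategory $\cL$ of modules isomorphic to some $I(-,Y)$.
\end{enumerate}
\end{lemma}

\begin{proof}
(1) Take $I$ cofibrant. As hom complexes are cofibrant, the slices of a cofibrant module are cofibrant. Hence both derived functors, the unit and the counit commute with evaluation at an object of $\cT$. These evaluations detect isomorphisms.

(2) We have $h_Y \dertp_{\cY} I = I(-,Y)$, and the given maps are the components of the unit at $h_Y$. So the unit is invertible on $\cR$. By the triangle identities, the counit is invertible on $\cL$.
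\end{proof}

\subsection{The internal hom}
By To\"en's theorem (\cite[Cor 4.8, Thm 6.1]{To1}, see also \cite[Thm 1.1]{CS1}), the monoidal category $\Hqe$ is closed, and $F \mapsto \cY(-,F-)$ induces a natural bijection
\begin{equation}\label{eqtoen}
[\cX,\cY] \cong \Iso\bigl(\hD(\cX^{\op}) * \qrep(\cY)\bigr),
\end{equation}
where $\Iso$ denotes the set of isomorphism classes. The following form of the internal hom is essentially contained in \cite[\S 6]{To1}. We derive it from \eqref{eqtoen}.

\begin{proposition}\label{prophom}
For every subcategory $\cS \subseteq \D(\cT)$, we have in $\Hqe$
\[
\RHom(\cX^{\op}, \cS) \cong \D(\cX) * \cS, \qquad \RHom(\cX, \cS^{\op}) \cong (\D(\cX) * \cS)^{\op}.
\]
Under these identifications:
\begin{enumerate}
\item a module $M$ induces the functor $X \mapsto M(X,-)$ between homotopy categories;
\item precomposition with a dg functor $f$ induces the restriction $f^*$;
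\item an inclusion $\cS' \subseteq \cS$ induces the inclusion $\D(\cX) * \cS' \subseteq \D(\cX) * \cS$;
\item the isomorphism $\RHom(\cX \otimes \cY, \cS^{\op}) \cong \RHom(\cX, \RHom(\cY, \cS^{\op}))$ is the identity \eqref{eqassoc}.
\end{enumerate}
Moreover, an inclusion $\cS' \subseteq \cS$ is a monomorphism in $\Hqe$.
\end{proposition}

\begin{proof}
The bimodule $I(T,S) = S(T)$ over $\cT \otimes \cS^{\op}$ satisfies the hypothesis of Lemma \ref{lemparam}(2), because $\cS$ is a full dg subcategory of $\DD(\cT)$. With \eqref{eqtoen}, this gives a bijection
\[
[\cX^{\op}, \cS] \cong \Iso(\D(\cX) * \cS),
\]
which sends a dg functor $F$ to the module $(X,T) \mapsto (FX)(T)$. It is natural in $\cX$ and compatible with inclusions $\cS' \subseteq \cS$, so these are monomorphisms. Applying it twice, we find
\[
[\cE^{\op} \otimes \cX^{\op}, \cS] \cong \Iso(\D(\cE) * \D(\cX) * \cS) \cong [\cE^{\op}, \D(\cX) * \cS],
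\]
naturally in $\cE$. This is the defining property of $\RHom(\cX^{\op},\cS)$. The second formula follows because $(-)^{\op}$ is a monoidal automorphism of $\Hqe$. The morphisms in (1)--(4) are defined by this adjunction. Since both sides of the adjunction classify the same modules, they are as stated.
\end{proof}

\section{Well generated dg categories and their quasi-functors}\label{secwg}

After recalling the localisation theory in \S\ref{secloc}, we compute the cocontinuous quasi-functors out of a presentation in \S\ref{seckey}. In \S\ref{secclosed} we prove Theorem \ref{thmhom}(2), which is not needed for Theorem \ref{thmmain}.

\subsection{Localisation of dg derived categories}\label{secloc}
We use two standard facts about a well generated triangulated category $\cD$.
\begin{itemize}
\item[(B)] A cohomological functor from $\cD^{\op}$ to small abelian groups which sends small coproducts to products is representable (\cite[\S 8.4]{Ne}, \cite[Thm 5.1.1]{Kr}).
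\item[(L)] Let $\cW \subseteq \cD$ be a localising subcategory generated by a set, with right orthogonal $\cW^{\perp}$. Every $X$ lies in a triangle $X' \to X \to X''$ with $X' \in \cW$ and $X'' \in \cW^{\perp}$. The quotient $\cD/\cW$ is well generated. The functor $\cD \to \cD/\cW$ preserves small coproducts, is bijective on morphisms with target in $\cW^{\perp}$, and restricts to an equivalence on $\cW^{\perp}$ \cite[Prop 4.9.1, Prop 5.2.1, Thm 7.2.1]{Kr}.
\end{itemize}

Consider a presentation $\cA = \DD(\fa)/\cW$ with quotient morphism $q \colon \DD(\fa) \to \cA$. All we need about the dg quotient is that $\cA$ is pretriangulated and that $H^0(q)$ is the Verdier quotient functor \cite{Dr}. By (L), $\cA$ is well generated and $q$ restricts to an isomorphism $\cW^{\perp} \cong \cA$ in $\Hqe$. Let
\[
y \colon \fa \lra \cA, \qquad a \longmapsto q(h_a).
\]

\begin{lemma}\label{lempres}
The objects $y(a)$ generate $H^0(\cA)$ as a localising subcategory, and $A \mapsto \cA(y-,A)$ is an exact equivalence $H^0(\cA) \to \cW^{\perp}$.
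\end{lemma}

\begin{proof}
The $h_a$ generate $\D(\fa)$, and $H^0(q)$ is exact, essentially surjective and preserves coproducts. This gives the first claim. For $L \in \cW^{\perp}$, the natural map $L = \hom_{\fa}(h_{-},L) \to \cA(y-,qL)$ is a quasi-isomorphism by (L). So our functor is inverse to the equivalence $q \colon \cW^{\perp} \to H^0(\cA)$.
\end{proof}

\subsection{The cocontinuous internal hom}\label{seckey}
For a cocomplete dg category $\cA$, let $\Cont(\cA) \subseteq \D(\cA)$ consist of the modules $M$ for which every $H^n M$ sends small coproducts in $H^0(\cA)$ to products. This subcategory is colocalising.

\begin{lemma}\label{lemcont}
Let $\cA$ and $\cC$ be cocomplete dg categories.
\begin{enumerate}
\item $\cC \cong \cS^{\op}$ in $\Hqe$ for some colocalising subcategory $\cS \subseteq \D(\cT)$.
\item For every colocalising $\cS \subseteq \D(\cT)$, we have $\RHomc(\cA,\cS^{\op}) = (\Cont(\cA) * \cS)^{\op}$.
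\item If $\cA$ is well generated, then $\Cont(\cA) = \qrep(\cA)$.
\end{enumerate}
\end{lemma}

\begin{proof}
(1) Take $\cT = \cC^{\op}$ and $\cS = \qrep(\cC^{\op})$, and use the Yoneda embedding. The subcategory $\cS$ is triangulated since $\cC$ is pretriangulated. It is closed under products since $\cC(\coprod C_i,-) \to \prod \cC(C_i,-)$ is a quasi-isomorphism.

(2) Coproducts in $\cS^{\op}$ are products in $\D(\cT)$. By Proposition \ref{prophom}(1), a module $M \in \D(\cA) * \cS$ is therefore cocontinuous exactly when all the maps $M(\coprod A_i,-) \to \prod M(A_i,-)$ are invertible. Evaluating at each $T \in \cT$, this says that $M(-,T) \in \Cont(\cA)$.

(3) Representable modules lie in $\Cont(\cA)$. Conversely, for $M \in \Cont(\cA)$, the functor $H^0M$ is represented by some $B$, by (B). The universal element of $H^0M(B)$ defines a morphism $h_B \to M$ which is bijective on $H^0$ at every object. As $H^0(\cA)$ has shifts, it is a quasi-isomorphism.
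\end{proof}

\begin{proof}[Proof of Theorem \ref{thmhom}(1)]
By Lemma \ref{lemcont}, $\RHomc(\cA,\cC)$ is the opposite of the colocalising subcategory $\Cont(\cA) * \cS$, in which products are computed objectwise.
\end{proof}

In particular, postcomposition with a cocontinuous morphism $\cC \to \cC'$ is a cocontinuous morphism $\RHomc(\cA,\cC) \to \RHomc(\cA,\cC')$. So both sides of \eqref{equniv} are functors of $\cC$.

\begin{theorem}\label{thmkey}
Let $\cA = \DD(\fa)/\cW$ be a presentation and let $\cS \subseteq \D(\cT)$ be colocalising. Precomposition with $y$ is an isomorphism in $\Hqe$
\[
\RHomc(\cA,\cS^{\op}) \overset{\sim}{\lra} (\cW^{\perp} * \cS)^{\op} \subseteq \RHom(\fa,\cS^{\op}).
\]
\end{theorem}

\begin{proof}
By Lemma \ref{lemcont}, the source is $(\qrep(\cA) * \cS)^{\op}$. Source and target are pretriangulated, so it is enough to show that $y^*$ is an equivalence between their homotopy categories.

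By Lemma \ref{lempres}, the bimodule $\cA(y-,-)$ satisfies the hypothesis of Lemma \ref{lemparam}(2). Hence
\[
y^* \colon \qrep(\cA) * \hD(\cT) \lra \cW^{\perp} * \hD(\cT)
\]
is an equivalence. It remains to see, for $M$ in its source, that all $M(A,-)$ lie in $\cS$ as soon as all $M(y(a),-)$ do. The functor $A \mapsto M(A,-)$ from $H^0(\cA)^{\op}$ to $\D(\cT)$ is exact. It sends coproducts to products, because each $M(-,T)$ is quasi-representable. So the objects $A$ with $M(A,-) \in \cS$ form a localising subcategory, and we conclude by Lemma \ref{lempres}.
\end{proof}

\subsection{Well generation of the internal hom}\label{secclosed}
Here we use one more fact about triangulated categories: an exact functor between well generated triangulated categories which preserves small coproducts has a well generated kernel \cite[Thm 7.4.1]{Kr}.

\begin{proof}[Proof of Theorem \ref{thmhom}(2)]
Choose presentations $\cA \cong \DD(\fa)/\cW$ and $\cC \cong \DD(\fc)/\cW_{\fc} \cong \cW_{\fc}^{\perp}$. By Proposition \ref{prophom}, $\RHom(\fa,\cC) \cong \D(\fa^{\op}) * \cW_{\fc}^{\perp}$. By \eqref{eqslice}, this is the right orthogonal of the localising subcategory of $\D(\fa^{\op} \otimes \fc)$ generated by the modules $\fa(a,-) \otimes V$, with $V$ in a generating set of $\cW_{\fc}$. So $\RHom(\fa,\cC)$ is well generated, by (L).

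Now write $\cC \cong \cS^{\op}$ with $\cS$ colocalising, and let $W$ be the coproduct of a generating set of $\cW$. For $M \in \D(\fa) * \cS$, the modules $N \in \D(\fa)$ with $\hom_{\fa}(N,M) \in \cS$ form a localising subcategory. It contains the $h_a$, and hence it contains $W$. We obtain an exact functor
\[
\hom_{\fa}(W,-) \colon \D(\fa) * \cS \lra \cS
\]
which preserves products and has kernel $\cW^{\perp} * \cS$. Its opposite is an exact functor $H^0\RHom(\fa,\cC) \to H^0(\cC)$ which preserves coproducts. By Theorem \ref{thmkey} its kernel is $H^0\RHomc(\cA,\cC)$, which is therefore well generated.
\end{proof}

\section{The well generated tensor product}\label{sectensor}

We now prove Theorem \ref{thmmain}, and then deduce the monoidal structure.

\subsection{Existence of the tensor product}

\begin{proof}[Proof of Theorem \ref{thmmain}]
The functors $- \otimes h_b$ and $h_a \otimes -$ are exact and preserve coproducts. So in the definition of $\cW_{\fa} \boxtimes \cW_{\fb}$ we may let $W$ and $W'$ run through generating sets. Thus
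\[
\cP = \DD(\fa \otimes \fb)/(\cW_{\fa} \boxtimes \cW_{\fb})
\]
is a presentation of a well generated dg category. By \eqref{eqslice} and its mirror image,
\begin{equation}\label{eqperp}
(\cW_{\fa} \boxtimes \cW_{\fb})^{\perp} = \cW_{\fa}^{\perp} * \cW_{\fb}^{\perp}.
\end{equation}

Let $\cC$ be cocomplete. Precomposition with the morphisms $y$ of the three presentations gives
\begin{align*}
r_1 &\colon \RHomc(\cP,\cC) \lra \RHom(\fa \otimes \fb,\cC),\\
r_2 &\colon \RHomc(\cA,\RHomc(\cB,\cC)) \lra \RHom(\fa,\RHom(\fb,\cC)) \cong \RHom(\fa \otimes \fb,\cC),
\end{align*}
and both are natural in $\cC$. To compute them, write $\cC \cong \cS^{\op}$ with $\cS$ colocalising, and use the identifications of Proposition \ref{prophom}.

By Theorem \ref{thmkey} and \eqref{eqperp}, $r_1$ is an isomorphism onto $((\cW_{\fa}^{\perp} * \cW_{\fb}^{\perp}) * \cS)^{\op}$. The same theorem identifies $\RHomc(\cB,\cC)$ with $(\cW_{\fb}^{\perp} * \cS)^{\op}$. Since $\cW_{\fb}^{\perp} * \cS$ is again colocalising, the theorem applies once more, and $r_2$ is an isomorphism onto $(\cW_{\fa}^{\perp} * (\cW_{\fb}^{\perp} * \cS))^{\op}$. By \eqref{eqassoc} the two images coincide. So there is an isomorphism
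\[
\theta_{\cC} \colon \RHomc(\cP,\cC) \overset{\sim}{\lra} \RHomc(\cA,\RHomc(\cB,\cC)), \qquad r_2 \theta_{\cC} = r_1.
\]
It is natural in $\cC$, because $r_1$ and $r_2$ are natural and $r_2$ is a monomorphism by Proposition \ref{prophom}. This proves \eqref{equniv}.

Passing to isomorphism classes of objects, we see that $\cP$ corepresents the functor $\cC \mapsto \Iso\, H^0\RHomc(\cA,\RHomc(\cB,\cC))$ on $\Hqe_{\wg}$. This functor does not involve the presentations, so by Yoneda's lemma $\cP$ is independent of them.
\end{proof}

\begin{remark}
Formula \eqref{eqperp} is the description of $\cA \boxtimes \cB$ by Bousfield localisations given in \cite{LRG}. Their intrinsic description of $\cW_{\fa} \boxtimes \cW_{\fb}$, as the localising subcategory generated by $\cW_{\fa} * \D(\fb)$ and $\D(\fa) * \cW_{\fb}$, also follows. By symmetry it suffices to check that $\cW_{\fa} \boxtimes 0 = \cW_{\fa} * \D(\fb)$. The inclusion $\subseteq$ holds because $k$ generates $\D(k)$, so that $W \otimes \fb(b',b) \in \cW_{\fa}$ for $W \in \cW_{\fa}$. For $X \in \cW_{\fa} * \D(\fb)$, take the triangle $X' \to X \to X''$ of (L) for $\cW_{\fa} \boxtimes 0$. Each $X''(-,b)$ lies in both $\cW_{\fa}$ and $\cW_{\fa}^{\perp}$. Hence $X'' = 0$ and $X \cong X'$.
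\end{remark}

\subsection{The monoidal structure}

\begin{proof}[Proof of Corollary \ref{cormonoidal}]
For well generated dg categories, let
\[
\Mult(\cA_1,\dots,\cA_n;\cC) \subseteq [\cA_1 \otimes \dots \otimes \cA_n, \cC]
\]
consist of the morphisms which are cocontinuous in each variable. These are stable under composition and permutation. By Theorem \ref{thmhom}, the dg category $\RHomc(\cB,\cC)$ is well generated and has pointwise coproducts, so
\begin{equation}\label{eqcurry}
\Mult(\cA_1,\dots,\cA_n,\cB;\cC) \cong \Mult(\cA_1,\dots,\cA_n;\RHomc(\cB,\cC)).
\end{equation}
By Theorem \ref{thmmain} there is a universal element of $\Mult(\cA,\cB;\cA \boxtimes \cB)$. By Theorem \ref{thmkey} for $\fa = k$ and $\cW = 0$, the morphism $k \to \DD(k)$ is universal for $n = 0$. Both remain universal in the presence of further variables, which \eqref{eqcurry} moves into the target. So every bracketing of $\cA_1 \boxtimes \dots \boxtimes \cA_n$, in any order and with any number of units inserted, corepresents $\Mult(\cA_1,\dots,\cA_n;-)$. The constraints are the unique isomorphisms compatible with the universal elements, and by this uniqueness the coherence diagrams commute. The structure is closed by \eqref{equniv}.
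\end{proof}

\section{The tensor product of \texorpdfstring{$\alpha$}{alpha}-cocontinuous derived categories}\label{secalpha}

Fix a small regular cardinal $\alpha$. Let $\fa$ be a small dg category such that $H^0(\fa)$ has $\alpha$-small coproducts. Following Porta \cite{Po}, let $\D_{\alpha}(\fa) \subseteq \D(\fa)$ consist of the modules $M$ for which every $H^nM$ sends these coproducts to products. This is the right orthogonal of the localising subcategory $\cW_{\fa}$ generated by the cones of the maps $\coprod h_{a_i} \to h_{\coprod a_i}$, for all $\alpha$-small families $(a_i)$. So the associated dg category has the presentation $\DD_{\alpha}(\fa) \cong \DD(\fa)/\cW_{\fa}$.

We call $\fa$ \emph{homotopically $\alpha$-cocomplete} if in addition the representable modules lie in $\D_{\alpha}(\fa)$. This is automatic when $\fa$ is pretriangulated, and it is also used in \cite{LRG}. Write $\RHom_{\alpha}$ for the quasi-functors preserving $\alpha$-small coproducts. The \emph{homotopically $\alpha$-cocomplete tensor product} $\fa \dertp_{\alpha} \fb$ is a small homotopically $\alpha$-cocomplete $\fd$ such that
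\begin{equation}\label{eqalpha}
\RHom_{\alpha}(\fd,\fc) \cong \RHom_{\alpha}(\fa,\RHom_{\alpha}(\fb,\fc))
\end{equation}
for all small homotopically $\alpha$-cocomplete $\fc$.

The proof of Lemma \ref{lemcont} shows that such a $\fc$ is of the form $\cS^{\op}$, with $\cS \subseteq \D(\cT)$ closed under $\alpha$-small products. For any $\cS$ with this closure property, it also gives
\begin{equation}\label{eqalphahom}
\RHom_{\alpha}(\fa,\cS^{\op}) = (\D_{\alpha}(\fa) * \cS)^{\op},
\end{equation}
and $\D_{\alpha}(\fa) * \cS$ is again closed under $\alpha$-small products.

\begin{proof}[Proof of Theorem \ref{thmalpha}]
Put $\cP = \DD_{\alpha}(\fa) \boxtimes \DD_{\alpha}(\fb)$ and $\cL = \D_{\alpha}(\fa) * \D_{\alpha}(\fb)$, and let $y \colon \fa \otimes \fb \to \cP$ come from the presentation in Theorem \ref{thmmain}. By \eqref{eqperp} and Lemma \ref{lempres}, the functor $P \mapsto \cP(y-,P)$ is an equivalence $H^0(\cP) \to \cL$. In particular $y$ preserves $\alpha$-small coproducts in each variable. As in \cite{LRG}, let $\fd \subseteq \cP$ be the full dg subcategory of $\alpha$-small coproducts of objects $y(a,b)$. It is homotopically $\alpha$-cocomplete and small up to quasi-equivalence. Let $f \colon \fa \otimes \fb \to \fd$ be the corestriction of $y$, and let $f_*$ be the right adjoint of $f^*$.

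The functor $f^*$ maps $\D_{\alpha}(\fd)$ into $\cL$. It reflects isomorphisms there, since every object of $\fd$ is an $\alpha$-small coproduct of objects in the image of $f$. Every object of $\cL$ is isomorphic to $f^*M$ for some $M = \cP(-,P)|_{\fd} \in \D_{\alpha}(\fd)$. The unit at this $M$ has components
\[
\cP(D,P) \lra \hom_{\fa \otimes \fb}(\cP(y-,D),\cP(y-,P)),
\]
which are quasi-isomorphisms by Lemma \ref{lempres}. Hence $f_*$ maps $\cL$ into $\D_{\alpha}(\fd)$, and the counit is invertible on $\cL$. As $f^*$ reflects isomorphisms, the unit is then invertible on all of $\D_{\alpha}(\fd)$. So the adjunction restricts to an equivalence $\D_{\alpha}(\fd) \simeq \cL$, and $\DD_{\alpha}(\fd) \cong \cP$ in $\Hqe$.

By Lemma \ref{lemparam}(1), $f^*$ is also an isomorphism $\D_{\alpha}(\fd) * \D(\cT) \to \cL * \D(\cT)$ in $\Hqe$. For $M$ in its source, each $M(D,-)$ is an $\alpha$-small product of modules $M(f(a,b),-)$. So if $\cS \subseteq \D(\cT)$ is closed under $\alpha$-small products, $f^*$ restricts to an isomorphism
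\[
\D_{\alpha}(\fd) * \cS \cong \D_{\alpha}(\fa) * (\D_{\alpha}(\fb) * \cS).
\]
By \eqref{eqalphahom}, this is \eqref{eqalpha}. Thus $\fd = \fa \dertp_{\alpha} \fb$.

Finally, every $\alpha$-compactly generated dg category is of the form $\DD_{\alpha}(\fa)$, by Porta's theorem \cite{Po}. The subcategory $\cW_{\fa} \boxtimes \cW_{\fb}$ is generated by a set of cones of maps between $\alpha$-small coproducts of representable modules, and these cones are $\alpha$-compact. The quotient of a compactly generated category by the localising subcategory generated by a set of $\alpha$-compact objects is $\alpha$-compactly generated \cite[Thm 7.2.1]{Kr}. Hence so is $\cP$.
\end{proof}

\end{document}
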